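\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}\setlist[enumerate]{label=\textnormal{(\roman*)},nosep}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newenvironment{cproof}{\noindent\textit{Proof of Claim.}}{\hfill$\diamondsuit$\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sides}{\mathcal{S}}
\newcommand{\sm}{\setminus}

\title{Recognising hypergraphic polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\small
\textbf{Abstract.} In 1981, Seymour showed that graphic matroids can be recognised in polynomial time from an oracle. Vertigan and Whittle took up the corresponding problem for hypergraphs in 1993, and showed for fixed $k$ how to test whether a $k$-polymatroid is the polymatroid of a \emph{given} hypergraph. We solve the recognition problem itself: one can decide whether a $k$-polymatroid on $n$ elements comes from \emph{some} hypergraph, and find such a hypergraph, in time $2^k\cdot\mathrm{poly}(n+k)$. The factor $2^k$ cannot be avoided.

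\hspace{0.4cm} This factor is only spent on checking the answer. A hypergraph with a prescribed hypergraphic polymatroid can be found in polynomial time, however large its edges are. As an application, we recognise in polynomial time the subspace arrangements that come from hypergraphs after a change of coordinates.

\medskip
\textbf{Statement on AI.} This paper, including its proofs, was produced by a language model.
\end{minipage}
\end{center}

\section{Introduction}
In 1960, Tutte gave an efficient algorithm that decides whether a binary matroid is the cycle matroid of a graph~\cite{tutte}. Seymour extended it to arbitrary matroids given by an oracle~\cite{seymour}. The rank formula of the cycle matroid makes equally good sense for hypergraphs, and this paper is about the functions that arise.

\begin{dfn}
A \emph{polymatroid} on a finite set $E$ is a monotone submodular function $\rho\colon 2^E\to\mathbb{Z}$ with $\rho(\varnothing)=0$. Its \emph{rank} is $\rho(E)$. It is a \emph{$k$-polymatroid} if $\rho(e)\le k$ for all $e\in E$. The polymatroid of a hypergraph $H=(V,E)$ is
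\[
\chi_H(A)=|V|-(\text{the number of components of }(V,A)),\qquad A\subseteq E.
\]
A polymatroid $\rho$ is \emph{hypergraphic} if $\rho=\chi_H$ for some $H$. A connected such $H$ is a \emph{realisation} of~$\rho$.
\end{dfn}
Identifying one vertex from each component of $H$ does not change $\chi_H$, so every hypergraphic polymatroid has a realisation. The hypergraphic $1$-polymatroids are the graphic matroids.

These polymatroids go back to Helgason~\cite{helgason}. They govern hypergraph colouring in the way that cycle matroids govern graph colouring~\cite{whittle}, and their integer bases are the hypertrees of K\'alm\'an~\cite{kalman}. They also appear in recent work on Potts models~\cite{bem} and additive codes~\cite{alfarano}.

Vertigan and Whittle extended Whitney's $2$-isomorphism theorem to hypergraphs~\cite{vw97}, and they began the study of recognition in~\cite{vw93}. There they recognise the \emph{Boolean} $k$-polymatroids, in which the rank of an edge set is the number of vertices it covers. For the hypergraphic ones, they prove the following.

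\begin{thm}[Vertigan and Whittle 1993 \cite{vw93}]\label{thm:vw}
Fix $k$. Given a hypergraph $H$ and a rank oracle for a $k$-polymatroid $\rho$, one can decide in polynomial time whether $\rho=\chi_H$.
\end{thm}

This leaves the problem of finding $H$. To our knowledge, that problem has remained open even for $k=2$. A special case was treated recently by Turner~\cite{turner}, who decides in polynomial time whether a matroid $M$ is the cycle matroid of a graph in which prescribed edge sets $F_1,\ldots,F_m$ are connected. For loopless $M$, this asks whether we obtain a hypergraphic polymatroid by adding to $M$, for each $i$, an element with the same span as $F_i$. In the general problem there need not be any elements of rank one, so there is no matroid to start from.

Our first main result solves the general problem.

\begin{thm}\label{thm:recognise}
Given a rank oracle for a $k$-polymatroid $\rho$ on $n$ elements, one can decide whether $\rho$ is hypergraphic, and find a realisation if it is, in time $2^k\cdot\mathrm{poly}(n+k)$. The number of oracle calls is at most $2^{k+2}n+O((n+r)^5)$, where $r\le kn$ is the rank of $\rho$.
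\end{thm}

The degree of the polynomial does not depend on $k$. The exponential factor is best possible: for $k\ge6$, at least $2^{k+1}$ calls are needed already when $n=k+2$ (Proposition~\ref{prop:lower}).

Our second main result says that the search for $H$ is polynomial with no bound on $k$. It also recovers more than the polymatroid. Fix a field $\F$. For a set $X$ of vertices, let $U(X)$ be the space of vectors that are supported on $X$ and have coordinate sum zero. Two hypergraphs with the same edge set are \emph{equivalent} if some linear isomorphism between their spaces $U(V)$ matches up their subspaces $U(e)$, for every edge $e$. Equivalent hypergraphs have the same polymatroid.

\begin{thm}\label{thm:reconstruct}
Given a rank oracle for a hypergraphic polymatroid $\rho$ of rank $r$ on $n$ elements, one can find a realisation of $\rho$ in time $\mathrm{poly}(n+r)$, using $O((n+r)^5)$ oracle calls. Over every field, it is equivalent to every other realisation of $\rho$.
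\end{thm}

In Section~\ref{sec:alg}, we deduce two polynomial-time algorithms that involve neither an oracle nor a bound on the edge sizes. One decides whether two hypergraphs have the same polymatroid, and the other recognises the subspace arrangements of hypergraphs.

The outline of our algorithm is that of Tutte~\cite{tutte}; see also Bixby and Cunningham~\cite{bc}. Tutte removes a cocircuit and breaks the rest into `bridges'. He solves one smaller instance for each bridge, and then distributes the bridges over the two sides of the cut, so that bridges on the same side are pairwise compatible.

For hypergraphs, this outline meets three difficulties. Firstly, an edge can meet a side in many vertices, so we need new notions of bridge and of compatibility. Secondly, removing a cut can leave any number of sides. Thirdly, when there are more than two sides, the polymatroid can change if a bridge is moved to another side. To deal with this, we identify certain pairs of bridges for which the oracle can tell whether they share a side (Lemma~\ref{lem:compare}). We then show by a change of coordinates that no other pairs matter (Lemma~\ref{lem:faithful}).

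Edges of hypergraphs are nonempty, and distinct edges may have the same vertices. We use the same symbol for an edge and for its vertex set. All algorithms are deterministic.

In Section~\ref{sec:trees}, we solve the problem of assembling a single side, and in Section~\ref{sec:prelim} we collect some linear algebra. Section~\ref{sec:split} takes a hypergraph apart and Section~\ref{sec:glue} puts it back together. We prove Theorem~\ref{thm:reconstruct} in Section~\ref{sec:proof} and Theorem~\ref{thm:recognise} in Section~\ref{sec:alg}.

\section{Trees of sets}\label{sec:trees}

\begin{dfn}[Tree of sets]
Let $S$ be a finite nonempty set, and let $(K_j)_{j\in J}$ be subsets of $S$ of size at least two. They \emph{form a tree on $S$} if their incidence graph, which has node set $J\sqcup S$ and joins each $j$ to the elements of $K_j$, is a tree. The \emph{gate map} $g_j\colon S\to K_j$ then sends $v$ to the neighbour of $j$ on the path from $j$ to $v$. For distinct $i,j\in J$, the \emph{gate} $p_{ij}\in K_i$ is the neighbour of $i$ on the path from $i$ to $j$.
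\end{dfn}
We allow $J=\varnothing$, in which case $S$ is a single point.

\begin{obs}\label{obs:gates}
Let $i,j\in J$ be distinct. The map $g_i$ is the identity on $K_i$, and is constant on $K_j$ with value $p_{ij}$. Every $v\in S$ satisfies $g_i(v)=p_{ij}$ or $g_j(v)=p_{ji}$. \qed
\end{obs}

\begin{dfn}[Assembly]
Let $\Delta$ be a finite set. A \emph{$\Delta$-piece} is a finite set $K_j$ of size at least two, together with a nonempty subset $d_j\subseteq K_j$ for each $d\in\Delta$. An \emph{assembly} of a family $(K_j)_{j\in J}$ of $\Delta$-pieces places them so that they form a tree on some set $S$, and chooses for each $d\in\Delta$ a nonempty set $d_S\subseteq S$ with
\begin{equation}\label{eq:assembly}
g_j(d_S)=d_j\ \text{ for all }j\in J,\qquad\text{and}\qquad |d_S|-1=\sum_{j\in J}(|d_j|-1).
\end{equation}
\end{dfn}

For $p\in K_j$, define a vector $\varphi_j(p)\in\{0,1,2\}^\Delta$ by
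\[
\varphi_j(p)_d=\begin{cases}0&\text{if }d_j=\{p\},\\ 1&\text{if }p\in d_j\text{ and }d_j\ne\{p\},\\ 2&\text{if }p\notin d_j.\end{cases}
\]
Inequalities between vectors are read in each coordinate. If $d_j=\{p\}$, then no other point lies in~$d_j$. Hence
\begin{equation}\label{eq:opposite}
\varphi_j(p)+\varphi_j(p')\ge2\qquad\text{for distinct }p,p'\in K_j.
\end{equation}

\begin{dfn}[Compatible]
For $i\ne j$, a pair $(p,p')\in K_i\times K_j$ \emph{fits} if $\varphi_i(p)+\varphi_j(p')\le2$. The pieces $K_i$ and $K_j$ are \emph{compatible} if some pair fits.
\end{dfn}
When all the sets $d_j$ are singletons, this is Tutte's condition that two bridges do not overlap.

\begin{lem}\label{lem:assembly}
A family of $\Delta$-pieces has an assembly if and only if its members are pairwise compatible, and then an assembly can be found in polynomial time. In every assembly, all the pairs $(p_{ij},p_{ji})$ fit.
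\end{lem}
\begin{proof}
Consider an assembly. If $d_i\ne\{p_{ij}\}$, then some $v\in d_S$ has $g_i(v)\ne p_{ij}$, and so $p_{ji}=g_j(v)\in d_j$ by Observation~\ref{obs:gates}. The same holds with $i$ and $j$ exchanged. So a nonzero entry in one of $\varphi_i(p_{ij})$ and $\varphi_j(p_{ji})$ never meets a $2$ in the other, which means that $(p_{ij},p_{ji})$ fits.

Conversely, suppose that the pieces are pairwise compatible. Call a tree of pieces \emph{valid} if all its pairs $(p_{ij},p_{ji})$ fit.

\begin{claim}
The pieces can be placed so that they form a valid tree.
\end{claim}
\begin{cproof}
We insert the pieces one at a time. Suppose we have a valid tree with nonempty index set $I$, and a further piece $K_\ell$. For each $j\in I$, choose a fitting pair $(a_j,b_j)\in K_j\times K_\ell$. Delete $a_j$ from the incidence tree, and let $I_j\subseteq I$ be the set of indices in the component of $j$. If $i\in I_j\sm\{j\}$, then $p_{ji}\ne a_j$. By validity and \eqref{eq:opposite},
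\begin{equation}\label{eq:branch}
\varphi_i(p_{ij})\le 2-\varphi_j(p_{ji})\le\varphi_j(a_j)\le2-\varphi_\ell(b_j).
\end{equation}
Choose $j_0$ with $|I_{j_0}|$ as large as possible, and put $z=a_{j_0}$. Every $j\in I$ with $z\in K_j$ has $a_j=z$, since otherwise $I_j$ would contain both $I_{j_0}$ and the further index $j$.

Now replace $z$ by one copy for each $j$ with $z\in K_j$, and identify that copy with $b_j\in K_\ell$. The result is a tree. The gates between old pieces are unchanged, as elements of those pieces. Every $i\in I$ lies in $I_j$ for exactly one $j$ with $z\in K_j$. The new pair $(p_{i\ell},p_{\ell i})$ is $(a_j,b_j)$ if $i=j$, and is $(p_{ij},b_j)$ otherwise. The first fits by choice, and the second by \eqref{eq:branch}.
\end{cproof}

\begin{claim}
In a valid tree on $S$, the sets $d_S=\{v\in S: g_j(v)\in d_j\text{ for all }j\in J\}$ satisfy \eqref{eq:assembly}.
\end{claim}
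\begin{cproof}
We use induction on $|J|$; the case $|J|\le1$ is clear. Otherwise, some piece $K_\ell$ shares just one point $z$ with the other pieces, and these form a valid tree on $S'=(S\sm K_\ell)\cup\{z\}$. For $j\ne\ell$, we have $p_{\ell j}=z$ and $p_{j\ell}=g_j(z)$. A point $v\in S'$ lies in $d_S$ exactly when $v\in d_{S'}$ and $z\in d_\ell$. A point $v\in K_\ell$ lies in $d_S$ exactly when $v\in d_\ell$ and $z\in d_{S'}$. There are three cases.

If $z\notin d_\ell$, then validity gives $d_j=\{g_j(z)\}$ for all $j\ne\ell$. So $d_{S'}=\{z\}$ by induction, and $d_S=d_\ell$. If $z\notin d_{S'}$, then $g_j(z)\notin d_j$ for some $j\ne\ell$. So $d_\ell=\{z\}$ by validity, and $d_S=d_{S'}$. Otherwise, $d_S=d_{S'}\cup d_\ell$ and $d_{S'}\cap d_\ell=\{z\}$. In each case, \eqref{eq:assembly} for $S$ follows from \eqref{eq:assembly} for $S'$.
\end{cproof}

Both constructions take polynomial time.
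\end{proof}

\section{Preliminaries: hypergraphs and arrangements}\label{sec:prelim}
Let $H=(V,E)$ be a hypergraph. For $A\subseteq E$, write $V(A)$ for the union of the edges in $A$. We call $A$ \emph{connected} if it is nonempty and $(V(A),A)$ is connected. Components are regarded as vertex sets. The \emph{star} of a vertex is the set of edges that contain it. For a polymatroid $\rho$, we write $\rho(A\mid B)=\rho(A\cup B)-\rho(B)$.

An \emph{arrangement} is a vector space $W$ together with subspaces $(W_e)_{e\in E}$. An isomorphism of arrangements is a linear isomorphism that matches up the subspaces with the same index. The \emph{arrangement of $H$} is $U(V)$ with the subspaces $U(e)$. So two hypergraphs are equivalent when their arrangements are isomorphic. The field $\F$ is arbitrary. The algorithm of Theorem~\ref{thm:reconstruct} never refers to it; we only use it in the analysis.

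For $X\subseteq V$, we regard $\F^X$ as a subspace of $\F^V$. A map $g$ between finite sets extends to a linear map, also written $g$, and $g(U(X))=U(g(X))$. For $A\subseteq E$, put $U_A=\sum_{e\in A}U(e)$.

\begin{obs}\label{obs:linear}
Let $A\subseteq E$ and $X\subseteq V$. Then $U_A=\bigoplus_S U(S)$ and $U(X)\cap U_A=\bigoplus_S U(X\cap S)$, where $S$ runs over the components of $(V,A)$. In particular, $\dim U_A=\chi_H(A)$. \qed
\end{obs}

\begin{obs}\label{obs:common}
Let $\rho=\chi_H$, and let $d$ and $e$ be distinct edges. Suppose that exactly $m\ge1$ components of $(V,A)$ meet both $d$ and $e$. Then $m-1=\rho(d\mid A)+\rho(e\mid A)-\rho(\{d,e\}\mid A)$.
\end{obs}
\begin{proof}
If $d$ meets $a$ components and $e$ meets $b$, then the three terms are $a-1$, $b-1$ and $a+b-m-1$.
\end{proof}

\section{Taking a hypergraph apart}\label{sec:split}
\subsection{Overview}
In this section and the next, $H=(V,E)$ is a connected hypergraph whose edges have at least two vertices each, and $\rho=\chi_H$ has rank $r=|V|-1$. Our algorithms have an oracle for $\rho$, but they do not see $H$. We first find a cut of $H$, then divide the edges outside the cut into bridges, and finally associate a smaller hypergraph with each bridge.

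\subsection{Splits}
\begin{dfn}[Split]
Let $B\subseteq E$ and $D=E\sm B$. Call the components of $(V,B)$ \emph{sides}. A \emph{split} consists of $B$ and a division of the sides into \emph{known} and \emph{hidden} ones, such that at least two sides are hidden and every edge of $D$ meets every hidden side. The \emph{description} of the split consists of $B$, the number of hidden sides and, for each known side, the set of edges that meet it.
\end{dfn}
We write $\Sides$ for the set of sides and $q\colon V\to\Sides$ for the natural map. For a side $S$, let $D_S$ be the set of edges of $D$ that meet $S$. It is nonempty because $H$ is connected, and $D_S=D$ if $S$ is hidden. The description determines $q(d)$ for every $d\in D$.

\begin{eg}\label{eg:grid}
Let $V$ be a $3\times3$ grid, and take its rows and columns as edges. The set $B$ of rows gives a split with three hidden sides. Adding any column to $B$ connects everything, so $B$ cannot be extended to a set that leaves exactly two sides.
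\end{eg}

\begin{lem}\label{lem:split}
Let $T\subseteq V$ with $|V\sm T|\ge2$. Given the star of each vertex of $T$, one can compute in polynomial time the description of a split whose known sides are exactly the sides contained in $T$.
\end{lem}
\begin{proof}
For each edge $e$, we know $e\cap T$ and $|e|=\rho(e)+1$, so we know whether $e\subseteq T$. Given $A\subseteq E$, we can therefore list the components of $(V,A)$ that are contained in $T$. They are those components of the hypergraph with vertex set $T$ and edges $e\cap T\ne\varnothing$, $e\in A$, which are met by no edge of $A$ that leaves $T$. As $(V,A)$ has $r+1-\rho(A)$ components in all, we can compute the number $h(A)$ of components that meet $V\sm T$.

The function $h$ is non-increasing, with $h(\varnothing)\ge2$ and $h(E)=1$. Greedily find a maximal set $B$ with $h(B)\ge2$. Each $d\notin B$ has $h(B\cup\{d\})=1$, so it meets every side that is not contained in $T$.
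\end{proof}

\subsection{Bridges}
Fix a split.

\begin{dfn}[Bridges]\label{dfn:bridges}
A partition $B_1,\ldots,B_s$ of $B$ is a \emph{system of bridges} if the following hold.
\begin{enumerate}
\item Each $B_j$ is connected. We write $K_j=V(B_j)$, and $\sigma(j)$ for the side that contains $K_j$.
\item For each side $S$, the sets $K_j$ with $\sigma(j)=S$ form a tree on $S$.
\item For each side $S$ and each $d\in D_S$, the sets $d_j=g_j(d\cap S)$, where $\sigma(j)=S$, satisfy
\[|d\cap S|-1=\sum_{\sigma(j)=S}(|d_j|-1).\]
\end{enumerate}
For $d\in D\sm D_{\sigma(j)}$, we put $d_j=\varnothing$. We refer to bridges by their indices, and call $j$ \emph{known} or \emph{hidden} according to the side $\sigma(j)$.
\end{dfn}
Thus each side $S$ is an assembly of $D_S$-pieces, with $d_S=d\cap S$. The description of the split tells us which bridges are known, and gives $\sigma(j)$ for those. In particular, it gives $D_{\sigma(j)}$ for every $j$.

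\begin{lem}\label{lem:bridges}
Given $B$, a system of bridges can be computed in polynomial time.
\end{lem}
\begin{proof}
We maintain a partition of $B$ into connected parts $B_j$, starting with the singletons. Call a set $J$ of parts, with union $A$, \emph{good} if
\[
U_A=\bigoplus_{j\in J}U_{B_j}\qquad\text{and}\qquad U(d)\cap U_A=\bigoplus_{j\in J}\bigl(U(d)\cap U_{B_j}\bigr)\quad\text{for all }d\in D,
\]
and \emph{bad} otherwise. The oracle can test this by comparing dimensions, since $\dim U_A=\rho(A)$ and $\dim(U(d)\cap U_A)=\rho(d)-\rho(d\mid A)$.

Subsets of good sets are good, because a vector in a direct sum decomposes uniquely. So if the set of all parts is bad, then we can find a minimal bad set by greedy deletion. It has at least two parts. By Observation~\ref{obs:linear}, the union of two good sets that cover disjoint sets of vertices is good. Hence the parts in a minimal bad set have a connected union. We merge them and repeat, until the set of all parts is good. Condition (i) holds throughout.

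Let $S$ be a side, and let $J$ be the set of final parts within it. As $J$ is good, we have $U(S)=\bigoplus_{j\in J}U(K_j)$. So the incidence graph of these sets $K_j$ has $\sum_{j\in J}|K_j|=|S|+|J|-1$ edges. It is connected, and so it is a tree. This is (ii). For $d\in D_S$, goodness also gives
\[
U(d\cap S)=\bigoplus_{j\in J}U(d\cap K_j).
\]
Applying $g_j$ to both sides shows that $U(d_j)=U(d\cap K_j)$. Taking dimensions in the display now gives (iii).
\end{proof}

Deleting the node $j$ from an incidence tree leaves one component for each point of $K_j$. This has the following consequence.

\begin{obs}\label{obs:fibres}
The components of $(V,B\sm B_j)$ are the fibres of $g_j$ and the sides other than $\sigma(j)$. \qed
\end{obs}

\subsection{Torsos}
\begin{dfn}[Torso]
The \emph{torso} $H_j$ of a bridge $j$ has vertex set $K_j\cup\{\infty\}$, where $\infty$ is a new vertex. Its edges are the edges of $B_j$; the edges $d\in D_{\sigma(j)}$, now with vertex set $d_j\cup\{\infty\}$; and one new edge $\kappa_j$ with vertex set $K_j$.
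\end{dfn}
The torso is connected, its edges have at least two vertices each, and its polymatroid has rank $|K_j|=\rho(B_j)+1$. The edge $\kappa_j$ will let us locate $\infty$ in any equivalent hypergraph.

\begin{lem}\label{lem:torso}
Given the description of the split, the set $B_j$ and the number $\rho(B\sm B_j)$, each value of $\chi_{H_j}$ can be computed in polynomial time with a single oracle call.
\end{lem}
\begin{proof}
Let $A$ be a set of edges of $H_j$. If $\kappa_j\in A$, then we replace it by the edges of $B_j$, which does not change $\chi_{H_j}(A)$. Let $a$ be the number of sides that are met by edges of $A\cap D$; the description determines $a$. We claim that
\[
\chi_{H_j}(A)=\rho(A\mid B\sm B_j)-\max\{a-2,0\}.
\]
The first term on the right is the rank of $A$ after each component of $(V,B\sm B_j)$ is contracted to a vertex. By Observation~\ref{obs:fibres}, we pass from there to $H_j$ by identifying all sides other than $\sigma(j)$. If $A\cap D=\varnothing$, then these are isolated vertices with respect to $A$, and the rank is unchanged. Otherwise, $a-1$ of them are not isolated. These lie in a single component, since some hidden side other than $\sigma(j)$ is met by every edge of $D$. So the identification lowers the rank by $a-2$.
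\end{proof}

\section{Putting the torsos back together}\label{sec:glue}
\subsection{Overview}
Fix a split of $H$ and a system of bridges. This section proves the step on which our recursion rests.

\begin{thm}\label{thm:glue}
Suppose we are given the oracle for $\rho$, the description of the split, the bridges and, for each $j$, a hypergraph $\widehat H_j$ equivalent to the torso $H_j$. Then we can compute in polynomial time a hypergraph equivalent to $H$.
\end{thm}

The obstacle is that we do not know $\sigma(j)$ for the hidden bridges. In Subsection~\ref{subsec:model}, we describe the arrangement of $H$ in a way that isolates the role of $\sigma$. In Subsection~\ref{subsec:pinned}, we show that the oracle reveals as much of $\sigma$ as we need.

\subsection{A linear model}\label{subsec:model}
Let $Z=U(\Sides)$, and let $Z_d=U(q(d))$ for $d\in D$. Write $\Sigma(w)$ for the coordinate sum of a vector $w$.

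\begin{dfn}[Model]
Let $y=(y_1,\ldots,y_s)$ be linear functionals on $Z$. The \emph{model} $M(y)$ is the arrangement on the space
\[
W=\Bigl\{(z,w_1,\ldots,w_s)\in Z\times\prod_j\F^{K_j}\ :\ \Sigma(w_j)=y_j(z)\text{ for all }j\Bigr\}
\]
with the following subspaces. For $d\in D$, we take $W_d=W\cap\bigl(Z_d\times\prod_j\F^{d_j}\bigr)$. For $b\in B_j$, we take $W_b$ to be the copy of $U(b)$ in the factor $\F^{K_j}$. Given a map $\tau$ from bridges to sides, we write $M(\tau)$ for the model with $y_j(z)=z_{\tau(j)}$.
\end{dfn}
The model does not record how the bridges within a side are attached to one another.

\begin{lem}\label{lem:model}
The arrangement of $H$ is isomorphic to $M(\sigma)$.
\end{lem}
\begin{proof}
Extend $g_j$ to a linear map $\F^V\to\F^{K_j}$ by sending the vertices outside $\sigma(j)$ to zero. Then $\Phi=(q,g_1,\ldots,g_s)$ maps $U(V)$ into $W$. The kernel of $q$ is $U_B=\bigoplus_jU(K_j)$. The map $g_j$ is the identity on $U(K_j)$ and vanishes on the other summands, so $\Phi$ is injective. As
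\[
\dim W=|\Sides|-1+\sum_j(|K_j|-1)=|V|-1,
\]
it is an isomorphism. It clearly maps $U(b)$ onto $W_b$ for $b\in B$, and $U(d)$ into $W_d$ for $d\in D$. Finally, Definition~\ref{dfn:bridges}(iii) gives
\[
\dim W_d=|q(d)|-1+\sum_{\sigma(j)\in q(d)}(|d_j|-1)=|d|-1=\dim U(d).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:moves}
None of the following operations changes the isomorphism type of $M(y)$:
\begin{enumerate}
\item multiplying one $y_j$ by a nonzero scalar;
\item replacing every $y_j$ by $y_j\circ\alpha$, where $\alpha$ is an automorphism of $Z$ that preserves each $Z_d$;
\item adding a functional $\eta$ to one $y_j$, provided that some $p\in K_j$ lies in $d_j$ for every $d\in D$ with $\eta(Z_d)\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), multiply $w_j$ by the same scalar. For (ii), replace $z$ by $\alpha^{-1}(z)$. For (iii), add $\eta(z)$ to the coordinate $p$ of $w_j$. Each of these maps is invertible, takes the old space $W$ to the new one, and preserves the spaces $W_b$ and $Z_d\times\prod_i\F^{d_i}$.
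\end{proof}

\subsection{Pinned bridges}\label{subsec:pinned}

\begin{dfn}[Pinned]
If there are at least three hidden sides, then the only \emph{test set} is $D$. If there are exactly two, then the \emph{test sets} are the sets $D_S$ for the known sides $S$. A hidden bridge $j$ is \emph{pinned} by a test set $\Delta$ if $\bigcap_{d\in\Delta}d_j=\varnothing$. Two distinct hidden bridges are \emph{comparable} if some test set pins both.
\end{dfn}
In either case, there are three sides that are met by all the edges of a given test set.

\begin{lem}\label{lem:compare}
Given two hidden bridges $i\ne j$ and a test set $\Delta$ that pins both, one can decide in polynomial time whether $\sigma(i)=\sigma(j)$.
\end{lem}
\begin{proof}
For distinct $d,e\in\Delta$, let $m(A)$ be the number of components of $(V,A)$ that meet both $d$ and $e$. We claim that $\sigma(i)=\sigma(j)$ if and only if, for some such $d$ and $e$,
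\begin{equation}\label{eq:test}
m(B\sm B_i)=m(B\sm B_j)=m\bigl(B\sm(B_i\cup B_j)\bigr)=m(B)-1.
\end{equation}
This suffices. Indeed, $d$ and $e$ both meet some side other than $\sigma(i)$ and $\sigma(j)$. So all four values of $m$ are positive, and Observation~\ref{obs:common} computes them.

If $\sigma(i)\ne\sigma(j)$, then the changes in $m$ caused by deleting $B_i$ and by deleting $B_j$ add up, so \eqref{eq:test} fails.

Now suppose that $\sigma(i)=\sigma(j)=S$. By Lemma~\ref{lem:assembly}, the pair $(p_{ij},p_{ji})$ fits. Since $i$ is pinned, some $d\in\Delta$ has $p_{ij}\notin d_i$, and hence $d_j=\{p_{ji}\}$. Since $j$ is pinned, some $e\in\Delta$ has $p_{ji}\notin e_j$, and hence $e_i=\{p_{ij}\}$. Thus $d_i\cap e_i=\varnothing$ and $d_j\cap e_j=\varnothing$; in particular, $d\ne e$. The side $S$ contributes $1$ to $m(B)$. By Observation~\ref{obs:fibres}, it contributes $0$ once $B_i$ or $B_j$ is deleted, and so also once both are deleted. This gives \eqref{eq:test}.
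\end{proof}

\begin{eg}
In Example~\ref{eg:grid}, the three rows are bridges, and all are pinned. For any two columns, $m$ drops from $3$ to $2$ when one row is deleted, and to $1$ when two are. So the oracle shows that the rows lie on three different sides.
\end{eg}

\begin{dfn}[Faithful]
A map $\tau$ from bridges to sides is \emph{faithful} if it agrees with $\sigma$ on known bridges, sends hidden bridges to hidden sides, and satisfies
\[
\tau(i)=\tau(j)\iff\sigma(i)=\sigma(j)\qquad\text{for all comparable }i,j.
\]
\end{dfn}

\begin{lem}\label{lem:faithful}
If $\tau$ is faithful, then $M(\tau)$ is isomorphic to $M(\sigma)$.
\end{lem}
\begin{proof}
We transform the functionals $z_{\sigma(j)}$ into the functionals $z_{\tau(j)}$ using the operations (i)--(iii) of Lemma~\ref{lem:moves}.

\textbf{Case 1.} There are at least three hidden sides. Any two pinned bridges are comparable, so some permutation $\pi$ of $\Sides$ fixes the known sides and satisfies $\tau(j)=\pi(\sigma(j))$ for all pinned $j$. Every $q(d)$ contains all the hidden sides, so the map given by $\alpha(z)_S=z_{\pi(S)}$ preserves each $Z_d$. After applying (ii) with this $\alpha$, the functionals of the known bridges and of the pinned bridges are as required. For any other bridge $j$, some point lies in $d_j$ for all $d\in D$. So (iii) allows us to change $y_j$ arbitrarily.

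\textbf{Case 2.} There are exactly two hidden sides. Call a hidden bridge $j$ \emph{moved} if $\tau(j)\ne\sigma(j)$. As $\tau$ is faithful, the bridges pinned by any one test set are either all moved or all unmoved. Let $\Sides_1$ be the set of known sides $S$ for which $D_S$ pins a moved bridge, and let $\Sides_0$ consist of the other known sides. Put
\[
\eta_0(z)=\sum_{S\in\Sides_0}z_S\qquad\text{and}\qquad\eta_1(z)=\sum_{S\in\Sides_1}z_S.
\]
For a known side $S$, the functional $z_S$ vanishes on $Z_d$ unless $d\in D_S$. So if $D_S$ does not pin the hidden bridge $j$, then (iii) allows us to add any multiple of $z_S$ to $y_j$. Hence we may add multiples of $\eta_1$ at unmoved bridges, and multiples of $\eta_0$ at moved bridges.

Define $\alpha$ by
\[
\alpha(z)_S=\begin{cases}z_S+\eta_1(z)&\text{if $S$ is hidden},\\ -z_S&\text{if }S\in\Sides_1,\\ z_S&\text{if }S\in\Sides_0.\end{cases}
\]
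This map preserves coordinate sums, as there are two hidden sides. It is an involution, as $\eta_1\circ\alpha=-\eta_1$. It preserves each $Z_d$, as $q(d)$ contains both hidden sides. So we may apply (ii) with $\alpha$.

A known bridge now has the functional $\pm z_{\sigma(j)}$, and we correct the sign by (i). A hidden bridge has the functional $z_{\sigma(j)}+\eta_1$. If it is unmoved, we subtract $\eta_1$. If it is moved, then $\sigma(j)$ and $\tau(j)$ are the two hidden sides, and so on $Z$ we have
\[
z_{\sigma(j)}+\eta_1=-z_{\tau(j)}-\eta_0.
\]
In this case, we add $\eta_0$ and change the sign.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:glue}}
\begin{proof}[Proof of Theorem~\ref{thm:glue}]
We first show that $\widehat H_j$ has the shape of a torso. By equivalence, it has $|K_j|+1$ vertices, and the vertex set $\widehat K_j$ of its edge $\kappa_j$ has size $|K_j|$. Call the remaining vertex $\infty$. Equivalence preserves the relation $U_{B_j}=U(\kappa_j)$, so in $\widehat H_j$ the set $B_j$ is connected and has vertex set $\widehat K_j$. For $d\in D_{\sigma(j)}$, it preserves the relation $U(d)\not\subseteq U(\kappa_j)$. So in $\widehat H_j$ the edge $d$ has vertex set $\widehat d_j\cup\{\infty\}$ for some nonempty $\widehat d_j\subseteq\widehat K_j$. For the other $d\in D$, put $\widehat d_j=\varnothing$. Let $\widehat M(\tau)$ be the model defined from these data in place of those of the torsos $H_j$.

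\begin{claim}\label{claim:transfer}
We have $\widehat M(\tau)\cong M(\tau)$ for every $\tau$. Moreover, for each $j$ there is a bijection $K_j\to\widehat K_j$ that maps $d_j$ onto $\widehat d_j$ for all $d\in D$.
\end{claim}
\begin{cproof}
Dropping the coordinate $\infty$ identifies $U(K_j\cup\{\infty\})$ with $\F^{K_j}$, and $U(d_j\cup\{\infty\})$ with $\F^{d_j}$. The same applies to $\widehat H_j$. The equivalence thus becomes an isomorphism $\psi_j\colon\F^{K_j}\to\F^{\widehat K_j}$ that maps each $\F^{d_j}$ onto $\F^{\widehat d_j}$ and matches up the spaces $U(b)$ for $b\in B_j$. It also maps $U(K_j)$ onto $U(\widehat K_j)$. These two spaces are the kernels of $\Sigma$, so after rescaling $\psi_j$ we have $\Sigma\circ\psi_j=\Sigma$. The maps $\psi_j$ and the identity on $Z$ then give an isomorphism from $M(\tau)$ to $\widehat M(\tau)$.

For nonempty $A\subseteq D$, the space $\bigcap_{d\in A}\F^{d_j}$ has dimension $|\bigcap_{d\in A}d_j|$. Hence $|\bigcap_{d\in A}d_j|=|\bigcap_{d\in A}\widehat d_j|$. Since also $|K_j|=|\widehat K_j|$, inclusion--exclusion gives the bijection.
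\end{cproof}

We never compute this bijection. It shows that we can read off from the hypergraphs $\widehat H_j$ which hidden bridges are compatible, and which are pinned by each test set. By Lemma~\ref{lem:compare}, we then know for every comparable pair whether it shares a side.

\begin{claim}
We can compute a faithful map $\tau$ such that any two bridges with the same image are compatible.
\end{claim}
\begin{cproof}
By Lemma~\ref{lem:assembly}, the map $\sigma$ has these properties. We only need to place the hidden bridges.

Suppose that there are two hidden sides. Then each requirement says that two bridges have equal images, or that they have different images. This is a system of linear equations modulo~$2$. It has the solution $\sigma$, so we can find a solution.

Suppose that there are at least three hidden sides. We know the partition of the pinned bridges by their sides, and we send its classes to distinct hidden sides. On the pinned bridges, $\tau$ then agrees with $\pi\circ\sigma$ for some permutation $\pi$ of the hidden sides. We send each remaining hidden bridge $j$ to a hidden side all of whose pinned bridges are compatible with $j$. There is such a side, namely $\pi(\sigma(j))$. Finally, any two unpinned bridges $i$ and $j$ are compatible: points $p\in\bigcap_{d\in D}d_i$ and $p'\in\bigcap_{d\in D}d_j$ satisfy $\varphi_i(p)\le1$ and $\varphi_j(p')\le1$.
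\end{cproof}

For each side $S$, use Lemma~\ref{lem:assembly} to assemble the $D_S$-pieces $\widehat K_j$ with $\tau(j)=S$ on a new set $\widehat S$. Let $\widehat H$ be the following hypergraph on the disjoint union of the sets $\widehat S$. The edges of $B_j$ lie in $\widehat K_j$ as they do in $\widehat H_j$. An edge $d\in D$ is the union of the sets $d_{\widehat S}$ over all $S\in q(d)$.

The components that $B$ leaves in $\widehat H$ are the sets $\widehat S$, and $d$ meets $\widehat S$ exactly when $S\in q(d)$. So $\widehat H$ is connected, and $B$ gives a split of it. By \eqref{eq:assembly}, the sets $B_1,\ldots,B_s$ form a system of bridges for this split, with $\tau$ and $\widehat d_j$ in the roles of $\sigma$ and $d_j$. By Lemma~\ref{lem:model}, the arrangement of $\widehat H$ is isomorphic to $\widehat M(\tau)$. By Claim~\ref{claim:transfer} and Lemma~\ref{lem:faithful},
\[
\widehat M(\tau)\cong M(\tau)\cong M(\sigma).
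\]
By Lemma~\ref{lem:model} again, the last of these is isomorphic to the arrangement of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reconstruct}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:reconstruct}]
Elements of rank zero are edges with a single vertex. We set them aside and put them back at the end, at any vertex. Let $H=(V,E)$ be an arbitrary realisation of what remains. We show by induction on $r$ that the procedure below returns a hypergraph equivalent to $H$. Its output depends only on the answers of the oracle, so it is then equivalent to every realisation, over every field.

\textbf{The procedure.} We maintain the stars of a set $T\subseteq V$, which is initially empty. While $|T|<r$, we compute a split by Lemma~\ref{lem:split} and a system of bridges by Lemma~\ref{lem:bridges}. There are two cases.

\textbf{Case 1.} There are exactly two sides and at most one bridge. Then both sides are hidden, and one of them contains no edge of $B$. That side is a single vertex $v\notin T$, and the star of $v$ is $D$. We add $v$ to $T$ and continue.

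\textbf{Case 2.} There are at least three sides or at least two bridges. Let $r_j=\rho(B_j)+1\ge2$ be the rank of $\chi_{H_j}$. We have
\begin{equation}\label{eq:sizes}
\sum_j(r_j-1)=\rho(B)=r+1-|\Sides|\le r-1.
\end{equation}
Either the inequality is strict or the sum has two positive terms, so $r_j<r$ for all $j$. We call the procedure on each $\chi_{H_j}$, using the oracle from Lemma~\ref{lem:torso}. By induction, we obtain hypergraphs equivalent to the torsos. We return the hypergraph given by Theorem~\ref{thm:glue}.

If Case 2 never occurs, then we reach $|T|=r$, and just one vertex lies outside $T$. It belongs to an edge $e$ exactly when $|e\cap T|=\rho(e)$. So we know all the stars of $H$, and we return $H$ itself.

\textbf{The running time.} For $r\ge2$, there are at most $2r-3$ calls of the procedure, counting the first. Indeed, by induction there are at most $1+\sum_j(2r_j-3)$. This is at most $2r-3$ by \eqref{eq:sizes} when there are at least two bridges, and because $r_j<r$ when there is one.

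The recursion has depth at most $r$, and each level adds at most one element. So every instance has at most $N=n+r$ elements. By Lemma~\ref{lem:torso}, a query at any depth costs one call to the original oracle and polynomial time. Hence the whole procedure runs in polynomial time.

It remains to count queries. One call of the procedure computes at most $r$ splits, with $O(N)$ queries each. Finding the bridges of a split takes at most $N$ merges, with $O(N)$ tests of goodness for each merge. If we store the values for the individual parts, then each test takes $O(N)$ queries. The uses of Lemma~\ref{lem:compare} take $O(r^2N^2)$ queries altogether. So one call makes $O(rN^3)$ queries, and the total is $O(N^5)$.
\end{proof}

\section{Algorithmics}\label{sec:alg}
\subsection{The proof of Theorem~\ref{thm:recognise}}
It remains to check a candidate hypergraph against the oracle. For fixed $k$, this is Theorem~\ref{thm:vw}, and for graphs it is due to Seymour~\cite{seymour}. We claim no novelty for the test below, but we prove it because we need its dependence on $k$. For $Y\subseteq V$, let $E_Y$ be the set of edges disjoint from $Y$.

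\begin{lem}\label{lem:verify}
Let $\rho$ be a polymatroid on $E$, and let $H=(V,E)$ be a connected hypergraph with $|V|=\rho(E)+1$. Then $\rho=\chi_H$ if and only if $\rho(e\mid E_Y)\ge|Y|$ for every edge $e$ and every $Y\subsetneq e$.
\end{lem}
\begin{proof}
The vertices of $Y$ are isolated in $(V,E_Y)$, so $e$ meets at least $|Y|+1$ of its components. This shows that the condition is necessary.

Suppose that it holds, and let $A\subseteq E$. List the edges of $A$ as $e_1,e_2,\ldots$, one component after another, so that within each component every initial segment is connected. Choose a root vertex in the first edge of each component. Let $Y_i$ be the set of vertices of $e_i$ that are not roots and lie in no earlier edge. Then $Y_i\subsetneq e_i$, and all earlier edges lie in $E_{Y_i}$. By submodularity,
\begin{equation}\label{eq:chain}
\rho(e_i\mid\{e_1,\ldots,e_{i-1}\})\ge\rho(e_i\mid E_{Y_i})\ge|Y_i|.
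\end{equation}
Summing over $i$ gives $\rho(A)\ge\chi_H(A)$.

If $A$ is connected, then its list extends to such a list for $E$. As $\rho(E)=\chi_H(E)$, all the inequalities \eqref{eq:chain} for that list are equalities. So $\rho(A)=\chi_H(A)$. For general $A$, subadditivity over the components now gives $\rho(A)\le\chi_H(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognise}]
Run the algorithm of Theorem~\ref{thm:reconstruct} on $\rho$. Reject if one of its steps cannot be carried out, or if it exceeds its bounds on time or on oracle calls. Also reject unless it returns a connected hypergraph $H$ with $r+1$ vertices in which $|e|=\rho(e)+1$ for all $e$. None of these rejections occurs when $\rho$ is hypergraphic, and in that case $\rho=\chi_H$. We accept exactly when $H$ passes the test of Lemma~\ref{lem:verify}. Each edge has fewer than $2^{k+1}$ proper subsets, and each subset takes two oracle calls.
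\end{proof}

\subsection{A lower bound}
We use the standard method of changing a single value of the rank function, as in~\cite{seymour}.

\begin{prop}\label{prop:lower}
Let $k\ge6$. Every algorithm that recognises hypergraphic $k$-polymatroids makes at least $2^{k+1}$ oracle calls on some input with $k+2$ elements.
\end{prop}
\begin{proof}
Let $n=k+2$. Let $G_n$ be the hypergraph whose vertices are the $2$-subsets of $E=\{1,\ldots,n\}$, and whose edge $i\in E$ consists of the $k+1$ pairs that contain $i$. Its polymatroid has the form $\rho(A)=f(|A|)$, where $f(1)=k$ and $f(a)-f(a-1)=n-a$ for $a\ge2$.

Let $4\le|A|\le n-1$, and obtain $\rho_A$ from $\rho$ by lowering the value at $A$ by one. This function is still monotone. Submodularity amounts to the inequalities
\[
\rho(X\cup\{i\})+\rho(X\cup\{j\})\ge\rho(X)+\rho(X\cup\{i,j\})\qquad\text{for distinct }i,j\notin X.
\]
Those in which $A$ appears on the left have slack one. So $\rho_A$ is a $k$-polymatroid.

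Suppose that $\rho_A$ has a realisation. Its edges have $k+1$ vertices each. Two edges have rank $2k$, so they share at most one vertex. Three edges have rank $3k-1$, so they meet pairwise in three distinct vertices. Thus every two edges share exactly one vertex, and no vertex lies in three edges. This accounts for all the vertices of each edge. So the realisation is $G_n$, contradicting $\rho_A\ne\rho$.

An algorithm that accepts $\rho$ must therefore query every such set $A$. As $n\ge8$, there are at least $2^{n-1}=2^{k+1}$ of them.
\end{proof}

\subsection{Explicit inputs}
The next two problems need no verification against an oracle, and so the factor $2^k$ disappears.

\begin{cor}
Given two hypergraphs with the same edge set, one can decide in polynomial time whether they have the same polymatroid.
\end{cor}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:reconstruct} on both polymatroids, with the same order on the edge set. Each output is determined by its polymatroid and realises it. So the outputs are identical exactly when the polymatroids are.
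\end{proof}

We use the following theorem of Chistov, Ivanyos and Karpinski~\cite{cik}. Given square matrices $A_1,\ldots,A_m$ and $A_1',\ldots,A_m'$ over $\mathbb{Q}$ or a finite field, one can decide in polynomial time whether some invertible matrix $X$ satisfies $XA_iX^{-1}=A_i'$ for all $i$.

\begin{cor}\label{cor:arrangement}
Let $\F$ be $\mathbb{Q}$ or a finite field. Given bases of subspaces $(W_e)_{e\in E}$ that span $W=\F^r$, one can decide in polynomial time whether this arrangement is isomorphic to the arrangement of a hypergraph.
\end{cor}
\begin{proof}
Gaussian elimination provides an oracle for $\rho(A)=\dim\sum_{e\in A}W_e$. Run the algorithm of Theorem~\ref{thm:reconstruct}, and reject unless it returns some hypergraph $H$ within its time bound. Any hypergraph with the given arrangement is a realisation of $\rho$, and so is equivalent to $H$. It therefore suffices to compare the given arrangement with that of $H$.

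Encode an arrangement by the following endomorphisms of $W\oplus\bigoplus_eW_e$: the projections onto the summands, and the maps induced by the inclusions $W_e\to W$. Two arrangements are isomorphic exactly when these tuples are simultaneously conjugate, which we can decide by~\cite{cik}.
\end{proof}

\begin{eg}
The last step cannot be replaced by a comparison of polymatroids. Over $\mathbb{Q}$, take four generic vectors $a_i\in\mathbb{Q}^3$ and four generic vectors $b_i\in\mathbb{Q}^2$. Let $W_i$ be the span of $a_i$ and $b_i$ in $\mathbb{Q}^3\oplus\mathbb{Q}^2$. This arrangement has the same polymatroid as the hypergraph $G_4$, defined as in the proof of Proposition~\ref{prop:lower}. The three lines $W_1\cap(W_i+W_j)$ with $2\le i<j\le4$ coincide, whereas the corresponding lines for $G_4$ are distinct. By Theorem~\ref{thm:reconstruct}, this is not the arrangement of any hypergraph.
\end{eg}

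\end{document}
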